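\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Information flow and entropy production on quantum Bayesian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We extend the generalized second law on Bayesian networks, together with its fluctuation theorem, to networks whose edges carry quantum systems. Ito and Sagawa left this extension as an open problem. The system and its controller may exchange quantum messages any number of times, and the controller may keep an entangled memory. The transfer entropy becomes a sum of quantum conditional mutual informations. The fluctuation theorem holds for the ordinary probabilities of the observed record, with no inserted measurements and no quasiprobabilities. It yields the second law with an explicit nonnegative remainder, and it reduces to the classical theorem trajectory by trajectory. The main step is a recovery inequality for interactive quantum processes that loses nothing as the number of rounds grows.

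\tableofcontents

\section{Introduction}

\subsection{Background}

A controller that has information about a small system can make the entropy production $\sigma$ of that system negative on average~\cite{review}. Ito and Sagawa~\cite{IS13,IS15} quantified this effect for classical dynamics on an arbitrary Bayesian network. They proved
\begin{equation}
\langle e^{-\sigma+\theta}\rangle=1,\qquad
\langle\sigma\rangle\ge\langle\theta\rangle=I_{\rm fin}-I^{\rm tr}-I_{\rm ini},
\label{classical}
\end{equation}
where $I_{\rm ini}$ and $I_{\rm fin}$ are the initial and final mutual information between the system and the controller, and $I^{\rm tr}$ is the transfer entropy~\cite{Schreiber}. Sharper classical bounds use the dynamic information flow~\cite{HE,HBS,Wolpert} or the backward transfer entropy~\cite{Ito16}. Reference~\cite{IS15} closes by asking for a quantum version of the network formulation.

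Much is known when the system is quantum but the memory is classical. A single measurement is governed by the quantum-classical (QC) mutual information~\cite{SU,FWU}. For repeated measurements, Yada, Yoshioka and Sagawa~\cite{YYS} introduced the QC-transfer entropy, and their second law was later tightened by its backward version~\cite{Yada,Tojo}. Their fluctuation theorem refers to a modified process, with projective measurements inserted at every step. These preserve the average state, but in general they change the joint statistics of outcomes at different times. Fluctuation theorems for the unmodified record also exist~\cite{Gong,PP}. Their correction terms are defined through the feedback protocol or a backward experiment, rather than through the information gain.

For a quantum memory, the work value of side information is known for a single feedback stage~\cite{delRio}, most generally from the recent work of Ji, Gour and Wilde~\cite{JGW}. Local second laws for averages are known for bipartite open systems~\cite{PE}. Fluctuation theorems that retain coherence have been formulated with quasiprobabilities~\cite{KK,Zhang,Huang}, or with trajectories inferred from the eigenbases of the evolving state~\cite{MLL}.

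We prove a quantum version of both parts of (\ref{classical}), for any number of rounds of coherent feedback and for the record that is actually observed. To our knowledge no earlier result does this. The bare inequality for averages could also be assembled from the data processing inequality. The new content is the fluctuation theorem behind it, the remainder term, and the resulting control of multi-time fluctuations by the \emph{average} transfer entropy.

\subsection{Basic ideas}

The classical proof compares the true process with one in which the controller draws each new outcome from its own past, without looking at the system. The logarithm of the ratio of the two path probabilities is the stochastic transfer entropy. A quantum memory has no path to condition on, and reading it would disturb the feedback.

The comparison process nevertheless survives. We cut every edge from the system to the controller, and let the controller regenerate the missing message from its memory by a rotated Petz map. No information then reaches the controller, so the cut network obeys the ordinary fluctuation theorem. We show that the relative entropy between the true and the cut records is at most the total transfer entropy plus the initial correlation.

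For one message this is the recovery theorem of Fawzi and Renner~\cite{FR}, in the form due to Sutter, Berta and Tomamichel~\cite{SBT}. Our proof uses the complex interpolation method of Refs.~\cite{Wilde,Junge,SBT}, applied to vectors as in Ref.~\cite{FHSW}. Successive recovery maps have been studied in Refs.~\cite{Wilde,VWZ}. Here arbitrary irreversible operations and return messages occur between the recoveries, and the state to which a recovery is applied is no longer the true one. We handle this by letting part of the interpolation act on the purifying environment, which gives an operator bound valid for every input.

\subsection{Outline of this paper}

Section~\ref{S2} collects the information contents and proves two auxiliary inequalities. Section~\ref{S3} defines the networks. Section~\ref{S4} states and proves the main results, Eqs.~(\ref{IFT})--(\ref{GSL}), (\ref{cut}) and (\ref{flow}). Section~\ref{S5} recovers the earlier laws as special cases and gives two quantum examples. Section~\ref{S6} discusses what remains open.

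\section{Brief review of information contents}\label{S2}

All Hilbert spaces and outcome sets are finite. Powers and logarithms of a positive operator are taken on its support and vanish on its kernel. Identity factors are often omitted.

\subsection{Entropy and mutual information}

We write $S(A):=-\Tr\rho_A\ln\rho_A$ and $S(A|C):=S(AC)-S(C)$. The mutual information and the conditional mutual information are
\begin{equation}
I(A:M):=S(A)-S(A|M),\qquad I(A:M|C):=S(A|C)-S(A|CM).
\end{equation}
Both are nonnegative~\cite{LR}. The quantum relative entropy does not increase under a channel, so a channel acting on $C$ cannot decrease $S(A|C)$. For a probability distribution $P$ and nonnegative weights $Q$ we write $D(P\|Q):=\sum P\ln(P/Q)$. This is nonnegative whenever $\sum Q\le1$.

\subsection{Rotated Petz map}

For real $t$, put $w:=(1+it)/2$. A state $\rho_{CM}$ defines the completely positive map~\cite{Petz,Wilde}
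\begin{equation}
\mathcal R^t(Y):=\rho_{CM}^{w}\,\rho_C^{-w}\,(Y\otimes\id_M)\,\rho_C^{-\bar w}\rho_{CM}^{\bar w}.
\label{Petz}
\end{equation}
It preserves the trace of operators supported on the support of $\rho_C$, and $\mathcal R^t(\rho_C)=\rho_{CM}$. The parameter $t$ will be averaged with the probability density
\begin{equation}
\mu(t):=\frac{\pi}{2(\cosh\pi t+1)}.
\end{equation}

\subsection{Interpolation inequality}

Let $\{G_\gamma(z)\}$ be a finite family of vector-valued entire functions, bounded on the strip $0\le{\rm Re}\,z\le1$. Put $P(\gamma):=\|G_\gamma(0)\|^2$ and $g(z):=\sum_\gamma\|G_\gamma(z)\|^2$. If $g(0)=1$ and $g(it)\le1$ for all real $t$, then
\begin{equation}
g'(0)\le\int dt\,\mu(t)\sum_{\gamma:P(\gamma)>0}P(\gamma)\ln\frac{\|G_\gamma(1+it)\|^2}{P(\gamma)},
\label{interp}
\end{equation}
where the derivative is taken along the real axis.

To prove this, we use Hirschman's theorem~\cite{Hirschman,SBT}. For a scalar function $u$ that is analytic and bounded on the strip, and for $0<a<1$,
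\begin{equation}
\ln|u(a)|\le(1-a)\int dt\,\nu_a(t)\ln|u(it)|+a\int dt\,\mu_a(t)\ln|u(1+it)|,
\end{equation}
with the probability densities
\begin{equation}
\nu_a(t)=\frac{\sin\pi a}{2(1-a)(\cosh\pi t-\cos\pi a)},\qquad
\mu_a(t)=\frac{\sin\pi a}{2a(\cosh\pi t+\cos\pi a)}.
\end{equation}
Taking $u$ to be the component of $G_\gamma(z)$ along $G_\gamma(a)$ gives the same inequality for $\|G_\gamma\|$. Define
\begin{equation}
\ell(z):=\sum_{\gamma:P(\gamma)>0}P(\gamma)\ln\frac{\|G_\gamma(z)\|^2}{P(\gamma)}.
\end{equation}
Jensen's inequality gives $\ell(it)\le\ln g(it)\le0$. Averaging Hirschman's inequality over $P$ therefore yields
\begin{equation}
\frac{\ell(a)}{a}\le\int dt\,\mu_a(t)\,\ell(1+it).
\end{equation}
As $a\to0$, the left-hand side tends to $g'(0)$, because terms with $P(\gamma)=0$ contribute only $O(a^2)$ to $g(a)$. On the right-hand side, $\mu_a\to\mu$ pointwise and $\ell(1+it)$ is bounded above by a constant $\kappa$. Fatou's lemma applied to $\mu_a(t)[\kappa-\ell(1+it)]$ gives (\ref{interp}).

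\subsection{Operator inequality}

Let $K$ be an operator on $ME$ with $\Tr_M KK^\dagger\le\id_E$. For \emph{any} vector $\xi$ on $LME$, with marginal $\xi_L:=\Tr_{ME}|\xi\rangle\langle\xi|$, we have
\begin{equation}
\Tr_E\,K|\xi\rangle\langle\xi|K^\dagger\le\xi_L\otimes\id_M.
\label{dom}
\end{equation}
This is closely related to the contraction used by Lin, Kim and Hsieh~\cite{LKH} in their operator form of strong subadditivity.

For the proof, write $K=\sum_{m,n}|m\rangle\langle n|\otimes K_{mn}$ and $\xi=\sum_n|n\rangle\otimes\xi_n$. The assumption reads $\sum_{m,n}K_{mn}K_{mn}^\dagger\le\id_E$. Hence the row of operators $(K_{mn})$, indexed by the pairs $(m,n)$, is a contraction. Let $v=\sum_m v_m\otimes|m\rangle$ be a vector on $LM$, and regard $\langle v_m|\xi_n\rangle$ as a vector on $E$. The expectation of the left-hand side of (\ref{dom}) in $v$ is
\begin{equation}
\Big\|\sum_{m,n}K_{mn}\langle v_m|\xi_n\rangle\Big\|^2
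\le\sum_{m,n}\|\langle v_m|\xi_n\rangle\|^2
=\langle v|\xi_L\otimes\id_M|v\rangle,
\end{equation}
which proves (\ref{dom}).

\section{Quantum Bayesian networks}\label{S3}

A quantum Bayesian network is a directed acyclic graph in which each edge carries a quantum system, and each node applies an operation from its incoming to its outgoing edges~\cite{HLP}. We select a chain of nodes, labelled $0,1,\dots,N$, as the system. All other nodes form the controller.

Fix a topological ordering. At node $k$ of the chain, the system enters as $X_{k-1}$ and leaves as $X_k$. The other incoming edges form the control message $B_k$, and the other outgoing edges form the message $M_k$ to the controller. The edges that bypass the node form the memory $C_k$.

The network is then a sequence of rounds. It starts from an arbitrary state $\rho_{X_0M_0}$, where $M_0$ contains everything the controller initially holds and $C_0$ is trivial. Round $k=1,\dots,N$ has two parts.
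\begin{enumerate}
\item[(i)] The controller applies an arbitrary channel $\Lambda_k:C_{k-1}M_{k-1}\to B_kC_k$, the composite of its nodes between $k-1$ and $k$.
\item[(ii)] The system undergoes an instrument $\mathcal N_{k,r}:X_{k-1}B_k\to X_kM_k$, that is, a family of completely positive maps whose sum over $r$ is a channel. The outcome $r_k$ is, for example, the energy exchanged with a bath.
\end{enumerate}
The outcomes $r_1,\dots,r_k$ are stored in a classical register $H_k$, which is not part of the controller's memory. To include delayed measurements, we allow $\mathcal N_{k,r}$ to depend on the earlier outcomes, provided that the reduced maps
\begin{equation}
\mathcal T_{k,r}:=\Tr_{M_k}\circ\,\mathcal N_{k,r}
\end{equation}
do not. By appending an idle round if necessary, we take $M_N$ to be trivial.

At the end, an arbitrary measurement with positive operators $\{F_f\}$, $\sum_fF_f=\id$, is made on $X_NC_N$. With $h:=(r_1,\dots,r_N)$, the full record $\gamma:=(h,f)$ has the probability
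\begin{equation}
P(\gamma)=\Tr\big[F_f\,\mathcal N_{N,r_N}\Lambda_N\cdots\mathcal N_{1,r_1}\Lambda_1(\rho_{X_0M_0})\big].
\label{P}
\end{equation}
Brackets $\langle\cdots\rangle$ denote the average over $P$. The symbol $\rho$ always denotes a marginal state of this true process. Table~\ref{tab} lists the notation.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|}\hline
Notation & Meaning\\ \hline\hline
$X_k$, $C_k$ & System and memory in round $k$.\\ \hline
$B_k$, $M_k$ & Messages from and to the controller.\\ \hline
$H_k$ & Outcomes of the first $k$ rounds.\\ \hline
$\mathcal T_{k,r}$ & Operation on the system with $M_k$ discarded.\\ \hline\hline
$P$ & True distribution of the record $\gamma$.\\ \hline
$P^{\rm cut}_t$ & Distribution of the record in the cut network.\\ \hline
$P^{\rm B}_t$ & Backward weight of the record.\\ \hline
$\varphi_t$ & Stochastic counterpart of $\Delta S-\Theta$.\\ \hline
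\end{tabular}
\caption{Notation.}\label{tab}
\end{table}

\section{Information thermodynamics on quantum Bayesian networks}\label{S4}

\subsection{Information contents}

The initial and final correlations are
\begin{equation}
I_{\rm ini}:=I(X_0:M_0),\qquad I_{\rm fin}:=I(X_N:C_N).
\end{equation}
We define the quantum transfer entropy by
\begin{equation}
I^{\rm tr}_k:=I(H_kX_k:M_k|C_k)\ge0,\qquad I^{\rm tr}:=\sum_{k=1}^{N-1}I^{\rm tr}_k.
\end{equation}
It measures what the message adds to the controller's knowledge of the present state and the recorded past of the system. A similar sum over messages, with a purifying system in place of $H_kX_k$, appears in Touchette's quantum information cost~\cite{Touchette}. As in the classical theory, we put
\begin{equation}
\Theta:=I_{\rm fin}-I^{\rm tr}-I_{\rm ini},\qquad \Delta S:=S(X_N)-S(X_0).
\end{equation}

We next introduce the stochastic counterpart of these quantities. Let $\mathcal R^t_k$ be the map (\ref{Petz}) for $\rho_{C_kM_k}$. In particular, $\mathcal R^t_0$ just prepares $\rho_{M_0}$. In the \emph{cut network}, each $M_k$ is discarded and then regenerated from $C_k$ by $\mathcal R_k^t$. For an operator $Y\ge0$ on $X_0$, the cut evolution is
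\begin{equation}
\tau^{h}_t[Y]:=\mathcal T_{N,r_N}\Lambda_N\mathcal R^t_{N-1}\cdots\mathcal T_{1,r_1}\Lambda_1\mathcal R^t_0(Y).
\label{tau}
\end{equation}
We define
\begin{align}
P^{\rm cut}_t(\gamma)&:=\Tr\big[F_f\,\tau^h_t[\rho_{X_0}]\big],\\
q_t(\gamma)&:=\Tr\big[F_f\,\Gamma\,\tau^h_t[\id_{X_0}]\,\Gamma^\dagger\big],
\qquad \Gamma:=\rho_{X_NC_N}^{w}\rho_{C_N}^{-w}.
\end{align}
In the cut network the controller has the same marginal states as in the true one. This follows by induction from $\mathcal R^t_k(\rho_{C_k})=\rho_{C_kM_k}$, since the instruments do not act on the memory. Hence $P^{\rm cut}_t$ is normalized. Finally, let
\begin{equation}
\varphi_t(\gamma):=\ln\frac{P(\gamma)}{q_t(\gamma)}.
\end{equation}
This is a real function of the observed record, equal to $+\infty$ where $q_t$ vanishes. Its definition involves no heat or temperature. The parameter $t$ enters only the analysis and has no effect on the experiment.

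\subsection{Entropy production}

Each outcome $r$ of round $k$ carries a finite entropy change $s_{k,r}$ of the baths. We put
\begin{equation}
\Delta s^{\rm bath}(h):=\sum_ks_{k,r_k},\qquad
\langle\sigma\rangle:=\Delta S+\langle\Delta s^{\rm bath}\rangle.
\end{equation}
Our only thermodynamic assumption is
\begin{equation}
\sum_re^{-s_{k,r}}\,\mathcal T_{k,r}(\id_{X_{k-1}}\otimes\rho_{B_kC_k})\le\id_{X_k}\otimes\rho_{C_k}.
\label{LDB}
\end{equation}
It is the quantum form of the normalization of the backward transition probability. It says that the control message can supply information but not fuel, in the spirit of the Kelvin condition of Ref.~\cite{JGW}. Two standard situations satisfy it.

(a) Suppose that $\mathcal T_{k,r}(Y)=\sum_bL_{r,b}\langle b|Y|b\rangle L_{r,b}^\dagger$ for a basis $\{|b\rangle\}$ of $B_k$. Then (\ref{LDB}) holds if $\sum_re^{-s_{k,r}}L_{r,b}L_{r,b}^\dagger\le\id$ for every $b$, which is implied by local detailed balance. For instance, let a unitary $U$, which may depend on $b$, couple the system to a bath with energies $\epsilon_j$ and Gibbs weights $\pi_j$ at inverse temperature $\beta$. Measure the bath energy before and after, with result $r=(j,j')$, and set $s_{k,r}=\beta(\epsilon_{j'}-\epsilon_j)$. Then
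\begin{equation}
\sum_{j,j'}e^{-s_{k,r}}\pi_j\langle j'|U|j\rangle\langle j|U^\dagger|j'\rangle=\sum_{j'}\pi_{j'}\id=\id.
\label{bath}
\end{equation}
Only the reduced maps matter, so the control may be coherent and $B_k$ may be returned as part of $M_k$.

(b) Suppose that $B_k$ is maximally mixed and uncorrelated with $C_k$. It may still be entangled with the system. Then the calculation (\ref{bath}) shows that \emph{every} unitary on the system, $B_k$ and the bath satisfies (\ref{LDB}), with $B_k$ discarded or returned afterwards.

\subsection{Generalized second law}\label{main}

Define the backward weight
\begin{equation}
P^{\rm B}_t(\gamma):=e^{-\Delta s^{\rm bath}(h)}q_t(\gamma).
\end{equation}
Our main result holds for every network of Sec.~\ref{S3} that satisfies (\ref{LDB}), and for every final measurement. First, for each real $t$, we have $\sum_\gamma P^{\rm B}_t(\gamma)\le1$ and the integral fluctuation theorem
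\begin{equation}
\big\langle e^{-\Delta s^{\rm bath}-\varphi_t}\big\rangle=1-\lambda_t,\qquad 0\le\lambda_t\le1.
\label{IFT}
\end{equation}
Here $\lambda_t=0$ if (\ref{LDB}) holds with equality and $P^{\rm B}_t$ vanishes wherever $P$ does. The correction $\lambda_t$ is the familiar one due to absolute irreversibility~\cite{MFU}. Second, the stochastic term is controlled by the quantum information contents:
\begin{equation}
\int dt\,\mu(t)\,\langle\varphi_t\rangle\le\Delta S-\Theta.
\label{mean}
\end{equation}
Since $\Delta s^{\rm bath}+\varphi_t=\ln(P/P^{\rm B}_t)$, adding $\langle\Delta s^{\rm bath}\rangle$ to (\ref{mean}) gives the generalized second law
\begin{equation}
\langle\sigma\rangle\ge I_{\rm fin}-I^{\rm tr}-I_{\rm ini}+\int dt\,\mu(t)\,D(P\|P^{\rm B}_t),
\label{GSL}
\end{equation}
whose last term is nonnegative. If a single stochastic quantity is preferred, one may replace $q_t$ by $\int dt\,\mu(t)q_t$ throughout, by the concavity of the logarithm.

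\paragraph{Proof of (\ref{IFT}).}
The map $\Lambda_k\mathcal R^t_{k-1}$ sends $\id\otimes\rho_{C_{k-1}}$ to $\id\otimes\rho_{B_kC_k}$. All maps in (\ref{tau}) preserve the operator order. Applying (\ref{LDB}) once per round, we obtain
\begin{equation}
\sum_he^{-\Delta s^{\rm bath}(h)}\tau^h_t[\id]\le\id_{X_N}\otimes\rho_{C_N}.
\label{tilt}
\end{equation}
Moreover, $\Gamma(\id\otimes\rho_{C_N})\Gamma^\dagger=\rho_{X_NC_N}$. Hence $\sum_\gamma P^{\rm B}_t(\gamma)\le1$, with equality if (\ref{LDB}) is an equality. The left-hand side of (\ref{IFT}) is the sum of $P^{\rm B}_t(\gamma)$ over the records with $P(\gamma)>0$, which proves the claim.

\paragraph{Proof of (\ref{mean}).}
We first purify the process. Put $L_k:=H_kX_kC_k$, with $L_0=X_0$. Round $k$ is a channel from $L_{k-1}M_{k-1}$ to $L_kM_k$, which reads the old record and appends the new outcome. Let $V_k$ be an isometric dilation of this channel. Let $\Psi_0$ purify $\rho_{X_0M_0}$, and let $\Psi_k:=V_k\Psi_{k-1}$. This is a vector on $L_kM_kE_k$, where $E_k$ contains all purifying systems introduced so far. Using the marginals of $\Psi_k$, define
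\begin{equation}
J_k(z):=\rho_{C_kM_k}^{z/2}\,\rho_{C_k}^{-z/2}\;\rho_{E_k}^{-z/2}\,\rho_{M_kE_k}^{z/2}.
\end{equation}
We insert these operators between the rounds:
\begin{equation}
G(z):=\rho_{X_NC_N}^{z/2}\rho_{C_N}^{-z/2}\;V_NJ_{N-1}(z)\cdots V_2J_1(z)\,V_1J_0(z)\;\rho_{X_0}^{-z/2}\,\Psi_0.
\label{G}
\end{equation}
Let $G_\gamma(z):=(|h\rangle\langle h|\otimes F_f^{1/2})G(z)$. These functions are entire and bounded on the strip, and $g(z)=\|G(z)\|^2$.

At $z=0$, each inserted factor is the support projector of a marginal of some $\Psi_k$, and leaves that vector unchanged. Thus $G(0)=\Psi_N$ and $\|G_\gamma(0)\|^2=P(\gamma)$. At $z=it$, each inserted factor is a partial isometry, so $g(it)\le1$. Therefore (\ref{interp}) applies.

We next compute $g'(0)=2\,{\rm Re}\langle\Psi_N|G'(0)\rangle$ by the product rule. Consider a factor $\rho_A^{\pm z/2}$ inserted at stage $k$. The operators to its right send $\Psi_0$ to $\Psi_k$. The adjoints of those to its left send $\Psi_N$ to $\Psi_k$. Its contribution is therefore
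\begin{equation}
\pm\langle\Psi_k|\ln\rho_A|\Psi_k\rangle=\mp S(A).
\label{rule}
\end{equation}
Since $\Psi_k$ is pure, $S(E_k)=S(L_kM_k)$ and $S(M_kE_k)=S(L_k)$. Hence $J_k$ contributes
\begin{equation}
-S(C_kM_k)+S(C_k)+S(L_kM_k)-S(L_k)=-I(H_kX_k:M_k|C_k),
\end{equation}
which is $-I_{\rm ini}$ for $k=0$ and $-I^{\rm tr}_k$ otherwise. The outer factors of (\ref{G}) contribute $S(X_0)-S(X_N|C_N)=I_{\rm fin}-\Delta S$. Altogether,
\begin{equation}
g'(0)=\Theta-\Delta S.
\label{deriv}
\end{equation}

It remains to bound $G_\gamma$ at $z=1+it$, where $z/2=w$. Let $\xi_k$ be the vector on which $J_k$ acts in (\ref{G}), and let $\xi_N$ be the vector just after $V_N$. Let $\tau_k$ be the operator on $L_k$ obtained by running $k$ rounds of the cut network from $\tau_0=\id_{X_0}$, with the outcomes stored in $H_k$. We claim that
\begin{equation}
(\xi_k)_{L_k}\le\tau_k.
\label{induct}
\end{equation}
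For $k=0$, the marginal of $\rho_{X_0}^{-w}\Psi_0$ on $X_0$ is a projector, so (\ref{induct}) holds. Assume it for some $k<N$. The operator $K:=\rho_{E_k}^{-w}\rho_{M_kE_k}^{w}$ satisfies
\begin{equation}
\Tr_{M_k}KK^\dagger=\rho_{E_k}^{-w}\rho_{E_k}\rho_{E_k}^{-\bar w}\le\id_{E_k}.
\end{equation}
By (\ref{dom}), the marginal of $K\xi_k$ on $L_kM_k$ is at most $\tau_k\otimes\id_{M_k}$. The other two factors of $J_k$ act only on $C_kM_k$. By (\ref{Petz}), the marginal of $J_k\xi_k$ on $L_kM_k$ is then at most $\mathcal R^t_k(\tau_k)$. Applying $V_{k+1}$ and tracing out $M_{k+1}E_{k+1}$ acts on this marginal as round $k+1$ of the network with the message discarded. This map is positive and sends $\mathcal R^t_k(\tau_k)$ to $\tau_{k+1}$, which completes the induction.

For $k=N$ we have $\tau_N=\sum_h|h\rangle\langle h|\otimes\tau^h_t[\id]$ and $G(1+it)=\Gamma\xi_N$. Thus (\ref{induct}) gives
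\begin{equation}
\|G_\gamma(1+it)\|^2\le q_t(\gamma).
\label{boundary}
\end{equation}
Substituting (\ref{deriv}) and (\ref{boundary}) into (\ref{interp}), we obtain $\Theta-\Delta S\le-\int dt\,\mu(t)\langle\varphi_t\rangle$. This is (\ref{mean}).

\subsection{Transfer entropy and fluctuations}

The transfer entropy constrains the whole distribution of the record. For every network of Sec.~\ref{S3}, even without (\ref{LDB}),
\begin{equation}
\int dt\,\mu(t)\,D(P\|P^{\rm cut}_t)\le I_{\rm ini}+I^{\rm tr}.
\label{cut}
\end{equation}
To prove this, omit $\rho_{X_0}^{-z/2}$ and $\rho_{X_NC_N}^{z/2}\rho_{C_N}^{-z/2}$ from (\ref{G}). Then $g'(0)=-I_{\rm ini}-I^{\rm tr}$. The induction (\ref{induct}) now starts from $\tau_0=\rho_{X_0}$ and gives $\|G_\gamma(1+it)\|^2\le P^{\rm cut}_t(\gamma)$. Inequality (\ref{interp}) yields (\ref{cut}).

By convexity and Pinsker's inequality, the total variation distance between $P$ and $\int dt\,\mu(t)P^{\rm cut}_t$ is at most $\sqrt{(I_{\rm ini}+I^{\rm tr})/2}$. Using the one-message recovery theorem in each round, together with the triangle inequality, would give a sum of square roots instead. For $N$ equal terms that bound is larger by a factor $\sqrt N$.

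We now apply (\ref{cut}) to the usual two-point measurement of entropy production, again assuming (\ref{LDB}). Let round 1 measure $X_0$ in an eigenbasis of $\rho_{X_0}$, with no heat and no messages. Let the final measurement include that of $X_N$ in an eigenbasis of $\rho_{X_N}$. Denote the outcomes by $x,x'$ and the corresponding eigenvalues by $p(x),p'(x')$. The stochastic entropy production is
\begin{equation}
\sigma(\gamma):=\ln p(x)-\ln p'(x')+\Delta s^{\rm bath}(h).
\end{equation}
With $\theta_t:=\ln p(x)-\ln p'(x')-\varphi_t$, Eqs.~(\ref{IFT}) and (\ref{mean}) take the form of (\ref{classical}):
\begin{equation}
\langle e^{-\sigma+\theta_t}\rangle=1-\lambda_t,\qquad\int dt\,\mu(t)\langle\theta_t\rangle\ge\Theta.
\end{equation}
Furthermore, for every $a>0$,
\begin{equation}
P(\sigma\le-a)\le\frac{I_{\rm ini}+I^{\rm tr}+\ln2}{a}.
\label{tail}
\end{equation}
A large apparent violation of the second law is thus improbable unless the average transfer entropy is large, however many rounds of coherent feedback are used.

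To prove (\ref{tail}), weight the first outcome of the cut network by $1/p(x)$. Summed over $x$ with $p(x)>0$, this gives an operator at most $\id\otimes\rho_{C_1}$. The induction leading to (\ref{tilt}) then shows that
\begin{equation}
\sum_\gamma P^{\rm cut}_t(\gamma)e^{-\sigma(\gamma)}\le\Tr(\rho_{X_N}\otimes\rho_{C_N})=1.
\end{equation}
Hence $P^{\rm cut}_t(\sigma\le-a)\le e^{-a}$. Coarse-graining to this event and its complement gives $D(P\|P^{\rm cut}_t)\ge aP(\sigma\le-a)-\ln2$, and (\ref{tail}) follows from (\ref{cut}).

\subsection{Dynamic information flow}

There is a sharper bound when heat exchange and measurement take place in different rounds. Assume that no instrument depends on the earlier outcomes; feedback through the controller remains arbitrary. Let $\mathcal K$ be a set of rounds that satisfy (\ref{LDB}) and have trivial $M_k$. In the other rounds we require only $s_{k,r}=0$. They may be arbitrary coherent interactions or measurements with arbitrary back-action, and need not satisfy (\ref{LDB}). Define
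\begin{equation}
\Theta^{\rm d}:=\Delta S+\sum_{k\in\mathcal K}\big[S(X_{k-1}|B_kC_k)-S(X_k|C_k)\big].
\end{equation}
For $k\in\mathcal K$, put
\begin{equation}
A_k(z):=\rho_{B_kC_k}^{z/2}\rho_{X_{k-1}B_kC_k}^{-z/2},\qquad
\Gamma_k(z):=\rho_{X_kC_k}^{z/2}\rho_{C_k}^{-z/2}.
\end{equation}
Let $q^{\rm d}_t(\gamma)$ be the expression (\ref{P}) with each $\mathcal N_{k,r}$, $k\in\mathcal K$, replaced by
\begin{equation}
Y\mapsto\Gamma_k\,\mathcal T_{k,r}(A_kYA_k^\dagger)\,\Gamma_k^\dagger\qquad\text{at } z=1+it.
\label{deform}
\end{equation}
Put $\varphi^{\rm d}_t:=\ln(P/q^{\rm d}_t)$ and $P^{\rm d}_t:=e^{-\Delta s^{\rm bath}}q^{\rm d}_t$. Then $\sum_\gamma P^{\rm d}_t(\gamma)\le1$, and
\begin{equation}
\begin{split}
&\big\langle e^{-\Delta s^{\rm bath}-\varphi^{\rm d}_t}\big\rangle\le1,\qquad
\int dt\,\mu(t)\langle\varphi^{\rm d}_t\rangle\le\Delta S-\Theta^{\rm d},\\
&\langle\sigma\rangle\ge\Theta^{\rm d}+\int dt\,\mu(t)\,D(P\|P^{\rm d}_t).
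\end{split}
\label{flow}
\end{equation}
The first relation is an equality if, for all $k\in\mathcal K$, (\ref{LDB}) is an equality and $\rho_{X_{k-1}B_kC_k}$ has full rank, and if $P^{\rm d}_t$ vanishes wherever $P$ does.

For the proof, note that at $z=1+it$,
\begin{equation}
A_k\rho_{X_{k-1}B_kC_k}A_k^\dagger\le\id\otimes\rho_{B_kC_k},\qquad
\Gamma_k(\id\otimes\rho_{C_k})\Gamma_k^\dagger=\rho_{X_kC_k},
\end{equation}
with equality in the first relation at full rank. By (\ref{LDB}), the maps (\ref{deform}), summed with weights $e^{-s_{k,r}}$, send the true input state to an operator at most the true output state. All other operations, summed over their outcomes, send true states to true states. Induction gives $\sum_\gamma P^{\rm d}_t(\gamma)\le1$, and hence the first relation and its equality case.

Next, dilate each $\Lambda_k$ and each instrument separately, storing the outcomes in $H_N$. Define $G(z)$ by inserting $A_k(z)$ before and $\Gamma_k(z)$ after the instrument for every $k\in\mathcal K$, and define $G_\gamma$ as before. The hypotheses of (\ref{interp}) hold for the same reasons as in Sec.~\ref{main}. The rule (\ref{rule}) gives $g'(0)=\Theta^{\rm d}-\Delta S$. The insertions act on neither the record nor the environment, so $\|G_\gamma(1+it)\|^2=q^{\rm d}_t(\gamma)$. Inequality (\ref{interp}) gives the second relation, and adding $\langle\Delta s^{\rm bath}\rangle$ gives the third.

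Finally, suppose that the rounds outside $\mathcal K$ also satisfy (\ref{LDB}). Then the classical hierarchy of Ref.~\cite{IS15} persists:
\begin{equation}
\langle\sigma\rangle\ge\Theta^{\rm d}\ge I_{\rm fin}-I_{\rm ini}-\sum_{k=1}^{N-1}I(X_k:M_k|C_k)\ge\Theta.
\label{hier}
\end{equation}
Indeed, applying (\ref{flow}) to the one-round network formed by $\mathcal T_{k,r}$ gives $S(X_{k-1}|B_kC_k)-S(X_k|C_k)\le0$ for $k\notin\mathcal K$. Extending the sum in $\Theta^{\rm d}$ to all rounds can therefore only lower it. Data processing under $\Lambda_k$ gives
\begin{equation}
S(X_{k-1}|B_kC_k)\ge S(X_{k-1}|C_{k-1})-I(X_{k-1}:M_{k-1}|C_{k-1}).
\end{equation}
The resulting sum telescopes to the third member of (\ref{hier}). The last inequality holds because discarding $H_k$ cannot increase the conditional mutual information.

\section{Examples}\label{S5}

\subsection{Example 1: Classical Bayesian networks}

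Consider the setting of Ref.~\cite{IS15}. The system has nodes $x_1,\dots,x_n$, and the parents of $x_{j+1}$ are $x_j$ and a set $\mathcal B_{j+1}$ of controller nodes. The controller nodes $c_l$ that precede $x_n$ form the set $\mathcal C'$. The bath entropy is the logarithm of $p(x_{j+1}|x_j,\mathcal B_{j+1})/p_{\rm B}(x_j|x_{j+1},\mathcal B_{j+1})$, assumed finite on possible transitions.

We take $X_0=x_1$, let $M_0$ contain the earlier controller nodes, and use one round for each later node up to $x_n$. The memory keeps all values $c_l$.
\begin{itemize}
\item For $x_{j+1}$, the control message is a copy of $\mathcal B_{j+1}$, the outcome is $(x_j,x_{j+1},\mathcal B_{j+1})$, and $M_k$ is trivial. Condition (\ref{LDB}) follows from the normalization of $p_{\rm B}$.
\item For $c_l$, the control message is a copy of the parents of $c_l$ in the controller. The instrument reads the other parents from the system and the record, and emits $M_k=c_l$. It has a single outcome and no heat. Its reduced map only dephases the system, so (\ref{LDB}) holds.
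\end{itemize}
The final measurement reads $x_n$ and $\mathcal C'$. By the Markov property of the network, $I^{\rm tr}_k$ is the information that $c_l$ carries about its parents in the system, conditioned on $c_1,\dots,c_{l-1}$. This is the transfer entropy of Ref.~\cite{IS15}, and $I_{\rm ini}$ and $I_{\rm fin}$ agree as well.

All states are diagonal, so $t$ drops out. The Petz map draws $c_l$ from $p(c_l|c_1,\dots,c_{l-1})$, and $\Gamma$ supplies the factor $p(x_n|\mathcal C')$. Therefore
\begin{equation}
q_t=p(x_n,\mathcal C')\prod_{j=1}^{n-1}p(x_{j+1}|x_j,\mathcal B_{j+1}),
\end{equation}
and, writing ${\rm pa}$ for the set of parents,
\begin{equation}
\varphi_t=\ln\frac{p(x_1|{\rm pa}(x_1))\prod_{c_l\in\mathcal C'}p(c_l|{\rm pa}(c_l))}{p(x_n,\mathcal C')}
=\ln\frac{p(x_1)}{p(x_n)}-\theta.
\end{equation}
Here $\theta$ is the stochastic information of Ito and Sagawa. Thus (\ref{IFT}) is their fluctuation theorem, and (\ref{mean}) and (\ref{GSL}) hold with equality. The quantum theorem loses nothing in the classical case.

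\subsection{Example 2: Quantum measurements with a classical memory}

Let measurements with arbitrary Kraus operators alternate with feedback-controlled bath contacts of type (a). Take $\mathcal K$ to be the set of bath contacts, and assume no initial correlation. Suppose first that the memory keeps the list $\mathcal Y$ of all measurement outcomes. The decrease of $S(X|\mathcal Y)$ in a measurement, summed over the measurements, is the QC-transfer entropy $I_{\rm QC}$ of Ref.~\cite{YYS}. Telescoping gives
\begin{equation}
\Theta^{\rm d}=I(X_N:\mathcal Y)-I_{\rm QC}.
\end{equation}
If the feedback uses only a window $\mathcal Z$ of recent outcomes, the memory may discard the rest. This increases $\Theta^{\rm d}$ by
\begin{equation}
\sum_{k\in\mathcal K}\big[I(X_{k-1}:\mathcal Y|\mathcal Z)-I(X_k:\mathcal Y|\mathcal Z)\big]\ge0,
\end{equation}
where $\mathcal Y$ and $\mathcal Z$ are taken at round $k$. This is the improvement provided by the backward QC-transfer entropy~\cite{Yada,Tojo}.

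In discrete time, (\ref{flow}) therefore contains both second laws and adds a nonnegative term to each. It also derives each from a fluctuation theorem for the undisturbed record of heat and measurement outcomes.

\subsection{Example 3: Entangled memory}

The coefficient of the quantum transfer entropy in (\ref{GSL}) is optimal, even in a regime that no classical message can reach. The protocol is the entanglement-assisted work extraction of Ref.~\cite{delRio}.

The system is a maximally mixed qubit. Round 1 replaces it by one half of a Bell state $\Phi$ and sends the other half as $M_1$. The reduced map is unital and there is no heat. We have $I^{\rm tr}=2\ln2$, whereas a classical message about the qubit would give at most $\ln2$.

In round 2 the controller returns $B_2=M_1$ and keeps nothing. As in Ref.~\cite{RW}, the pair is swapped successively with $n$ four-level baths whose Gibbs states are $\pi^{(j)}=(1-j/n)\Phi+(j/n)\id/4$, $j=1,\dots,n$. This round is of type (b). With $\pi^{(0)}=\Phi$,
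\begin{equation}
\langle\Delta s^{\rm bath}\rangle=\sum_{j=1}^n\Tr\big[(\pi^{(j)}-\pi^{(j-1)})\ln\pi^{(j)}\big]
=-2\ln2+\sum_{j=1}^nD(\pi^{(j-1)}\|\pi^{(j)}).
\end{equation}
The states commute, and the $\chi^2$ divergence bounds the $j$th relative entropy by $9/(4n^2)+3/(4nj)$. The last sum therefore tends to zero. Since $\Delta S=I_{\rm ini}=I_{\rm fin}=0$, we obtain $\langle\sigma\rangle\to-2\ln2=\Theta$.

\subsection{Example 4: A qubit with coherence}

The average over $t$ cannot be replaced by the unrotated choice $t=0$. Consider one round without a controller. Let $v_1,v_2,v_3$ be qubit states at mutual angles of $120^\circ$ on a great circle of the Bloch sphere, so that $\frac23\sum_r|v_r\rangle\langle v_r|=\id$. Take
\begin{equation}
\mathcal T_r(Y)=a_r\Tr(Y)\,|v_r\rangle\langle v_r|,\qquad s_r=\ln(3a_r),
\end{equation}
with positive probabilities $a_r$ and $a_2\ne a_3$. Condition (\ref{LDB}) holds with equality. The final state $\rho=\sum_ra_r|v_r\rangle\langle v_r|$ has full rank, and $v_1$ is not one of its eigenvectors. For a final measurement in a basis $\{|f\rangle\}$,
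\begin{equation}
P(r,f)=a_r|\langle f|v_r\rangle|^2,\qquad P^{\rm B}_t(r,f)=\tfrac23|\langle f|\rho^w|v_r\rangle|^2.
\end{equation}
If one basis vector $f$ is orthogonal to $\rho^{1/2}v_1$, then $P^{\rm B}_0(1,f)=0<P(1,f)$. Thus $D(P\|P^{\rm B}_0)=\infty$, although $\langle\sigma\rangle-\Theta$ is finite.

The example also shows how inserted measurements alter the record. If $f$ is orthogonal to $v_1$, the record $(1,f)$ never occurs. It acquires a positive probability once a measurement in the eigenbasis of $\rho$ is inserted, even though that measurement leaves $\rho$ unchanged.

\section{Summary and prospects}\label{S6}

We have proved the fluctuation theorem (\ref{IFT}) and the generalized second law (\ref{GSL}) on quantum Bayesian networks. They contain the theorem of Ito and Sagawa and allow arbitrary quantum memory and any number of coherent feedback rounds. Their link to the von Neumann information contents is inequality (\ref{mean}). The same argument gives the recovery bound (\ref{cut}), the tail bound (\ref{tail}), and the flow relations (\ref{flow}), which strengthen the known laws for a classical memory.

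The quantum result differs from the classical one in two respects. The quantity $\varphi_t$ is computed from the whole record and the states of the model, and we do not express it as a sum of terms local in time. Also, (\ref{mean}) is an inequality, since a record need not reveal all of the dissipation. It would be useful to know when a suitable choice of bath measurements closes this gap.

Our proofs assume finite dimensions and discrete time. None of the bounds contains a constant that depends on the dimension or on the number of rounds. This suggests extensions to continuous monitoring and to bosonic memories, which we have not carried out.

\end{document}
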